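\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Llim}{L_{\mathbf{lim}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
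\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}

\title{The generalized Brauer--Siegel theorem on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zykin's generalized Brauer--Siegel theorem describes the growth of $L$-functions in a family over a finite field to the right of the critical line. We extend it to the line itself. In any asymptotically exact tower of curves or of elliptic surfaces it holds outside a set of Hausdorff dimension zero. This set is never empty, and we give sharp bounds for its logarithmic dimension. In odd characteristic we also obtain two results at the central point. The formula fails there for a family of smooth projective threefolds. For non-isotrivial elliptic curves, where it was conjectured by Kunyavskii--Tsfasman and by Zykin, it holds after a quadratic twist.
\end{abstract}

\maketitle

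\section{Introduction}

How does the class number of a curve over $\F_q$ grow with the genus? Tsfasman and Vl\u adu\c t \cite{TV} answered this question by attaching a limit zeta function to a family of curves. Zykin \cite{Zy} showed that their answer is one value of an identity between functions. If $\{L_k\}$ is an asymptotically exact family of $L$-functions of weight $w$ and degrees $d_k$, his generalized Brauer--Siegel theorem \cite[theorem 5.6]{Zy} states that
$$\lim_{k\to\infty}\frac{\log L_k(s)}{d_k}=\log \Llim(s)\qquad\text{for }\ \mathrm{Re}\, s>\frac w2 .$$
The functional equation then determines the growth of $|L_k(s)|$ for $\mathrm{Re}\,s<w/2$. On the critical line the natural statement is
\begin{equation}\label{BS}
\lim_{k\to\infty}\frac{\log |L_k^*(s)|}{d_k}=\log|\Llim(s)|,
\end{equation}
where the star denotes the first non-zero Taylor coefficient. Zykin proves the inequality $\le$ at $s=w/2$ for very exact families \cite[theorem 5.10]{Zy}, and asks when equality holds on the line \cite[question 7.4]{Zy}.

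For elliptic curves over function fields, (\ref{BS}) at $s=1$ is \cite[conjecture 5.27]{Zy}. It unifies a conjecture of Kunyavskii and Tsfasman \cite{KT} on towers with the Brauer--Siegel problem studied by Hindry and Pacheco \cite{HP} over a fixed field. It has been verified for a number of explicit families \cite{HP}, \cite{Gr}, \cite{GU}, \cite{Ul}. As far as we know, $\Llim=1$ in all the verified cases. In the other direction, Hindry and Pacheco gave conditional evidence that it can fail. Away from the central point there are upper bounds, due for curves to Altu\u g and Tsimerman \cite{AT}. The envelope theorem of potential theory \cite[\S I.6]{ST} identifies the upper limit in (\ref{BS}) outside a set of capacity zero, but it does not give the existence of the limit.

We prove three results.
\begin{enumerate}
\item In every asymptotically exact tower of curves or of elliptic surfaces, (\ref{BS}) holds on the critical line outside a set of Hausdorff dimension zero. More precisely, for any asymptotically exact family of either kind, the set $\calE$ where (\ref{BS}) fails satisfies
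$$1\le \dim_{\log}\calE\le 1+\tau,$$
where $\tau$ is the exponent of convergence of the sequence $\log d_k$ (theorem \ref{main}). Towers have $\tau\le 1$, and the upper bound is attained by a family of curves for every $\tau\in[0,1]$. Moreover, $\calE$ is always dense, so no such family satisfies (\ref{BS}) on the whole line.
\item For every odd $q$ there is a family of smooth projective threefolds over $\F_q$ for which (\ref{BS}) fails at the central point (theorem \ref{threefolds}). So Zykin's inequality can be strict for varieties of fixed dimension.
\item For odd $q$, the conjectured formula at $s=1$ holds for any asymptotically exact family of non-isotrivial elliptic curves after a quadratic twist which is trivial at the bad places and at the places of small degree (theorem \ref{twist}). The same proof gives families which satisfy the conjecture itself with a non-zero right hand side (corollary \ref{good}).
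\end{enumerate}
We do not prove or disprove the conjecture for an arbitrary untwisted family of elliptic curves.

The paper is organized as follows. Section \ref{defs} fixes the notation and reduces (\ref{BS}) to a statement about zeroes. In section \ref{ineq} we prove a uniform version of the basic inequality. Section \ref{line} treats the critical line and section \ref{centre} the central point. Section \ref{questions} lists what remains open.

\section{Families of $L$-functions}\label{defs}

\subsection{Definitions}
We fix $\F_q$, of characteristic $p$. Implied constants depend only on $q$ unless indicated otherwise. Let $\T=\mathbb R/2\pi\mathbb Z$. We write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\T$, and $B(x,r)$ for the closed arc with centre $x$ and radius $r$.

Following \cite{Zy}, an $L$-function of weight $w$ and degree $d$ is a product
$$L(s)=\prod_{j=1}^d\bigl(1-e^{i\theta_j}q^{w/2-s}\bigr)$$
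whose multiset of angles $\theta_j\in\T$ is invariant under $\theta\mapsto-\theta$. We put
$$\log L(s)=\sum_{f\ge1}\frac{\Lambda_f}{f}q^{-fs},\qquad T_f=\sum_je^{if\theta_j}=-\Lambda_fq^{-wf/2},\qquad \mu=\frac1d\sum_j\delta_{\theta_j}.$$

A family is a sequence $\{L_k\}$ of fixed weight with $d_k\to\infty$. It is \emph{asymptotically exact} if all the limits $\lambda_f=\lim_k\Lambda_f(L_k)/d_k$ exist. By the diagonal argument every family has such a subfamily. An asymptotically exact family is \emph{very exact} if $\sum|\lambda_f|q^{-wf/2}<\infty$. It is \emph{bad} if all $\lambda_f$ vanish, and \emph{good} otherwise. Its limit $L$-function is given by $\log\Llim(s)=\sum_f\lambda_fq^{-fs}/f$.

\begin{definition}
Put $s_x=\frac w2+\frac{ix}{\log q}$. The exceptional set $\calE$ of a very exact family is the set of $x\in\T$ such that (\ref{BS}) does not hold at $s=s_x$.
\end{definition}

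For $\sigma>0$ let $h_\sigma(r)=\max(1,\log\frac1r)^{-\sigma}$, and let $\calH_\sigma$ be the Hausdorff measure with gauge $h_\sigma$. The \emph{logarithmic dimension} of a set $W$ is
$$\dim_{\log}W=\inf\{\sigma>0\mid\calH_\sigma(W)=0\}.$$
If it is finite, then $W$ has Hausdorff dimension zero.

\subsection{A criterion}
Let $\{L_k\}$ be very exact. Comparing Fourier coefficients, one sees that $\mu_k$ tends weakly to the measure $\mu_\infty=M(\theta)\,d\theta$ with the continuous density
$$M(\theta)=\frac1{2\pi}\Bigl(1-2\sum_{f\ge1}\lambda_fq^{-wf/2}\cos f\theta\Bigr)$$
(this is \cite[theorem 6.1]{Zy}). The function $\ell(\theta)=\log|1-e^{i\theta}|$ is at most $\min(\log2,\log\|\theta\|)$ and has Fourier series $-\sum\cos(f\theta)/f$. Therefore
$$U_k(x):=\frac{\log|L_k(s_x)|}{d_k}=\int\ell(\theta-x)\,d\mu_k(\theta),\qquad \log|\Llim(s_x)|=\int\ell(\theta-x)\,d\mu_\infty(\theta).$$
For $0<\eta<1$ put
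$$J_k(x,\eta)=\frac1{d_k}\sum_{0<\|\theta_j-x\|\le\eta}\log\frac{\eta}{\|\theta_j-x\|}=\int_0^\eta\mu_k\bigl(B(x,r)\setminus\{x\}\bigr)\frac{dr}r .$$

\begin{lemma}\label{criterion}
For a very exact family and any $x\in\T$ we have $\limsup_k d_k^{-1}\log|L_k^*(s_x)|\le\log|\Llim(s_x)|$. If $\lim_{\eta\to0}\limsup_kJ_k(x,\eta)=0$, then $x\notin\calE$.
\end{lemma}

\begin{proof}
We truncate the logarithm, as in \cite{AT}. The function $\ell_\eta(\theta)=\ell(\theta)+\log^+(\eta/\|\theta\|)$ extends continuously to $\T$, with $\ell_\eta(0)=\log\eta$. Each angle equal to $x$ contributes a factor $\log q$ to $|L_k^*(s_x)|$, so
$$\frac{\log|L_k^*(s_x)|}{d_k}=\int\ell_\eta(\theta-x)\,d\mu_k(\theta)-J_k(x,\eta)+\mu_k(\{x\})\log\frac{\log q}{\eta}.$$
The last term tends to $0$ as $k\to\infty$, since $\mu_\infty$ has no atoms. The integral tends to $\log|\Llim(s_x)|$ when first $k\to\infty$ and then $\eta\to0$. As $J_k\ge0$, both statements follow.
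\end{proof}

\subsection{Examples}
\begin{example}[Curves]
Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over $\F_q$, and let $N_f=|X(\F_{q^f})|$. The numerator of $\zeta_X$ is an $L$-function of weight $1$ and degree $2g$, with
$$T_f=q^{f/2}+q^{-f/2}-N_fq^{-f/2}.$$
\end{example}

\begin{example}[Elliptic curves]
Let $E$ be a non-constant elliptic curve over $K=\F_q(X)$, with conductor of degree $n_E$. Then $L_E$ has weight $2$ and degree $n_E+4g-4$. For a place $v$ we denote by $\F_v$ the residue field and by $|v|$ its order. The local roots $\alpha_v,\alpha'_v$ have absolute value at most $|v|^{1/2}$, and we put $a_v=\alpha_v+\alpha_v'$. We have
\begin{equation}\label{coef}
\Lambda_f=\sum_{m\deg v=f}(\alpha_v^m+\alpha_v'^{\,m})\deg v,\qquad |T_f|\le 2N_fq^{-f/2}.
\end{equation}
\end{example}

\section{A uniform basic inequality}\label{ineq}

We use the Fej\'er kernel
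$$F_b(\theta)=\sum_{|f|<b}\Bigl(1-\frac{|f|}b\Bigr)e^{if\theta}=\frac1b\Bigl(\frac{\sin(b\theta/2)}{\sin(\theta/2)}\Bigr)^2 .$$
It is non-negative. It is at least $0.9\,b$ for $\|\theta\|\le1/b$, and at least $0.999\,b$ for $\|\theta\|\le1/(10b)$. Summing it over the angles of a curve $X$, as Drinfeld and Vl\u adu\c t do \cite{DV}, we get
\begin{equation}\label{DVeq}
\sum_{0<f<b}\Bigl(1-\frac fb\Bigr)N_fq^{-f/2}\le g+2\sum_{0<f<b}q^{f/2}\le g+5q^{b/2}.
\end{equation}

\begin{proposition}\label{basic}
Let $L$ be the $L$-function of a curve or of a non-constant elliptic curve, of degree $d\ge q$. Then for all $b\ge1$, $x\in\T$ and $r>0$
$$\sum_{0<f<b}\Bigl(1-\frac fb\Bigr)|T_f|\le\frac d2+12q^{b/2},\qquad \mu(B(x,r))\ll r+\frac1{\log d}.$$
\end{proposition}

\begin{proof}
By (\ref{DVeq}), the sum is at most $g+10q^{b/2}$ for a curve, where $g=d/2$. It is at most $2g+10q^{b/2}$ for an elliptic curve, where $2g\le d/2+2$. This proves the first bound.

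Taking $b=\lfloor2\log_qd\rfloor$ in it, we get $\sum_jF_b(\theta_j-x)\le26d$. Hence $\mu(B(x,1/b))\le29/b$ for all $x$. An arc of radius $r$ is covered by at most $br+1$ arcs of radius $1/b$, which gives the second bound.
\end{proof}

\begin{corollary}\label{veryexact}
Any asymptotically exact family of curves or of non-constant elliptic curves satisfies $\sum|\lambda_f|q^{-wf/2}\le\frac12$. In particular it is very exact, and $M$ has only finitely many zeroes.
\end{corollary}

\begin{proof}
Divide the first bound by $d_k$, let $k\to\infty$, and then let $b\to\infty$. If $M(\theta)=0$, then some $\lambda_f$ is non-zero, and $|\cos f\theta|=1$ for every such $f$.
\end{proof}

\begin{remark}
For elliptic curves this answers \cite[question 3.21]{Zy} affirmatively.
\end{remark}

\section{Brauer--Siegel type results on the critical line}\label{line}

\subsection{The main theorem}
For a family with degrees $d_k$ (which we may assume to be at least $q$) put
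$$\tau=\inf\Bigl\{t>0\ \Big|\ \sum_k(\log d_k)^{-t}<\infty\Bigr\}\in[0,\infty].$$

\begin{theorem}\label{main}
For any asymptotically exact family of curves over $\F_q$, or of non-constant elliptic curves over function fields with constant field $\F_q$, we have
$$1\le\dim_{\log}\calE\le1+\tau .$$
Moreover, $\calE$ contains a dense $G_\delta$ subset of $\T$.
\end{theorem}

For the lower bound we need to spread the limit measure over the set where $L_k$ is small.

\begin{lemma}\label{spread}
Fix a very exact family and $A\ge1$. For all large $k$ there are probability measures $\nu_k$ on $\T$, with continuous densities, such that
\begin{enumerate}
\item $\nu_k\to\mu_\infty$ weakly;
\item $U_k\le\log2-A/2$ on $\supp\nu_k$;
\item $\nu_k(B(x,r))\le Ch_1(r)$ for all $x$ and $r$, with $C$ independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1/4)$ such that $\mu_\infty(B(x,r))\le h_1(r)/2$ for all $x$ and all $r\le r_0$. For each angle $\theta_j$ of $L_k$, let $r_j$ be the largest $r\in(0,r_0]$ with
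$$\mu_k(B(\theta_j,r))\ge Ah_1(r).$$
It exists, because the left side is non-decreasing and at least $1/d_k$, while the right side is continuous and tends to $0$ with $r$. Let $\nu_k$ be the average over $j$ of the probability measures with triangular density of height $1/r_j$ on $B(\theta_j,r_j)$.

Since $\mu_\infty$ has no atoms, $\varepsilon_k=\sup_I|\mu_k(I)-\mu_\infty(I)|$, taken over all arcs, tends to $0$. We have $h_1(r_j)\le2\varepsilon_k$, so $\max_jr_j\to0$. This gives (1).

If $x\in B(\theta_j,r_j)$, a $\mu_k$-mass of at least $Ah_1(r_j)$ lies within $2r_j$ of $x$. Thus $U_k(x)\le\log2+Ah_1(r_j)\log(2r_j)$, which gives (2).

For (3) we use the elementary inequality $h_1(2^lr)\le(1+l)h_1(r)$, valid for $l\ge0$. Fix $x$, and let $m(R)$ be the proportion of indices $j$ with $r_j\le R$ and $\theta_j\in B(x,2R)$. All these angles lie within $4R$ of any one of them. So the maximality of $r_j$ gives $m(R)\le Ah_1(4R)$ when $4R\le r_0$. As $m(R)\le1$ in any case, $m(R)\le C'h_1(R)$ for all $R$, with $C'=C'(A,r_0)$.

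The indices with $r_j\le r$ contribute at most $m(r)$ to $\nu_k(B(x,r))$. For $l\ge1$, those with $2^{l-1}r<r_j\le2^lr$ contribute at most $2^{2-l}m(2^lr)$. Hence
$$\nu_k(B(x,r))\le4C'h_1(r)\sum_{l\ge0}(1+l)2^{-l}=16C'h_1(r).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The family is very exact by corollary \ref{veryexact}.

\emph{The upper bound.} We combine proposition \ref{basic} with a covering argument in the manner of Cartan's lemma. Assume $\tau<\infty$ and let $\sigma>1+\tau$. Choose $0<\beta<1<\gamma$ with $\beta(\sigma-\gamma)>\tau$. Put $\rho_k=\exp(-(\log d_k)^\beta)$ and
$$W_k=\{x\in\T\mid\mu_k(B(x,r))>h_\gamma(r)\text{ for some }0<r\le\rho_k\}.$$
If $x\notin W_k$ and $k$ is large, then by proposition \ref{basic}
\begin{align*}
J_k(x,\eta)&\ll\int_0^{\rho_k}h_\gamma(r)\frac{dr}r+\int_{\rho_k}^\eta\Bigl(r+\frac1{\log d_k}\Bigr)\frac{dr}r\\
&\le\frac{(\log d_k)^{-\beta(\gamma-1)}}{\gamma-1}+\eta+(\log d_k)^{\beta-1}.
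\end{align*}
By lemma \ref{criterion}, every point of $\calE$ therefore lies in infinitely many $W_k$.

The Vitali covering lemma gives disjoint arcs $B(x_j,r_j)$, with $r_j\le\rho_k$ and $\mu_k(B(x_j,r_j))>h_\gamma(r_j)$, such that the arcs $B(x_j,5r_j)$ cover $W_k$. Then $\sum_jh_\gamma(r_j)\le1$, so for large $k$
$$\sum_jh_\sigma(10r_j)\le2^\sigma h_{\sigma-\gamma}(\rho_k)\sum_jh_\gamma(r_j)\le2^\sigma(\log d_k)^{-\beta(\sigma-\gamma)}.$$
The right side is summable over $k$. Hence $\calH_\sigma(\calE)=0$.

\emph{Density.} Let $Z$ be the countable set of all angles of all the $L_k$, and let
$$\calG=\{x\notin Z\mid\liminf_k U_k(x)=-\infty\}=\Bigl(\bigcap_N\bigcup_{k\ge N}\{U_k<-N\}\Bigr)\setminus Z.$$
Clearly $\calG\subset\calE$. The $N$-th union is open and contains the angles of $L_k$ for all $k\ge N$. It is dense, since $\supp\mu_\infty=\T$ by corollary \ref{veryexact}. By Baire's theorem $\calG$ is a dense $G_\delta$ set.

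\emph{The lower bound.} Fix $0<\sigma<1$, and for a measure $\pi$ put $N(\pi)=\sup_{x,r}\pi(B(x,r))/h_\sigma(r)$. Let $I$ be a closed arc of positive length on which $M>0$. Let $\pi_0$ be a probability measure with continuous density supported in $I$. Then $N(\pi_0)<\infty$. We construct indices $k_1<k_2<\cdots$ and probability measures $\pi_A$ with continuous densities such that
$$N(\pi_A)\le N(\pi_{A-1})+2^{-A},\qquad\supp\pi_A\subset\supp\pi_{A-1}\cap\{U_{k_A}\le\log2-A/2\}.$$

Let $\varrho$ be the density of $\pi_{A-1}$, and let $\nu_k$ be given by lemma \ref{spread} for this $A$. The measures $\pi_k'=(\varrho/M)\nu_k$ tend to $\pi_{A-1}$ weakly, and hence uniformly on arcs. By part (3) of the lemma, $\pi'_k(B(x,r))/h_\sigma(r)\to0$ as $r\to0$, uniformly in $k$ and $x$. These two facts give $\limsup_kN(\pi_k')\le N(\pi_{A-1})$. The total mass of $\pi_k'$ tends to $1$, so we may take for $\pi_A$ the normalization of $\pi'_{k_A}$ with $k_A$ large.

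A weak limit point $\pi$ of the $\pi_A$ is a probability measure with $N(\pi)<\infty$, supported in $\calG\cup Z$. It has no atoms, so $\pi(\calG)=1$. The mass distribution principle now gives $\calH_\sigma(\calG)>0$.
\end{proof}

\begin{remark}
Sets similar to $\calG$, built from exponentially short intervals, were studied from the point of view of capacity by Kleptsyn and Quintino \cite{KQ}.
\end{remark}

\subsection{Examples}

\begin{example}[Towers]
By a tower we mean a sequence of separable coverings $X_0\leftarrow X_1\leftarrow\cdots$ of degree at least $2$ with $g_k\to\infty$. The Riemann--Hurwitz formula gives $g_{k+1}-1\ge2(g_k-1)$. So $\tau\le1$ for the curves $X_k$, and also for any non-constant elliptic curves over the fields $\F_q(X_k)$.

\begin{corollary}
For an asymptotically exact tower of curves, or an asymptotically exact family of non-constant elliptic curves obtained by base change along a tower, formula (\ref{BS}) holds on the critical line outside a set of logarithmic dimension at most $2$. In particular, this set has Hausdorff dimension zero.
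\end{corollary}

If we keep only the levels $k=2^j$, then $\tau=0$ and $\dim_{\log}\calE=1$.
\end{example}

\begin{example}[Hermitian curves]
These curves show that the upper bound of theorem \ref{main} is sharp. Let $X_m$ be the curve $y^Q+y=z^{Q+1}$, where $Q=q^m$, regarded over $\F_q$. Its $L$-function has degree $d=Q(Q-1)$. If $m$ runs through an infinite set $\mathcal N$, then $\tau$ is the exponent of convergence of $\mathcal N$, which can be any number in $[0,1]$.

\begin{proposition}
The family $\{X_m\}_{m\in\mathcal N}$ has $\dim_{\log}\calE=1+\tau$.
\end{proposition}

\begin{proof}
The curve $X_m$ is maximal over $\F_{Q^2}$, so its angles have the form $\pi a/2m$ with $a$ odd. The roots of $y^Q+y$ lie in $\F_{Q^2}$, so
$$N_f\le1+q^{f+\gcd(f,2m)}\le1+q^{f+\min(f,\,2m-f)}\qquad(0<f<2m).$$
Thus the family is asymptotically bad, and $|T_f|\le4Q^{3/2}$ for $0<f<2m$. For each odd $a$, the multiplicity of $\theta=\pi a/2m$ is
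$$\frac1{2m}\sum_{f=0}^{2m-1}T_fe^{-if\theta}=\frac{d}{2m}+O(Q^{3/2}).$$
Let $t$ be irrational, and suppose that $|t-a/m|<e^{-4m}$ with $a$ odd for infinitely many $m\in\mathcal N$. Along these $m$ we have $U_m(\pi t/2)\le\log2-2+o(1)$. Since $\Llim=1$, it follows that $\pi t/2\in\calE$.

We now use the Duffin--Schaeffer conjecture \cite{KM} in its form for Hausdorff measures \cite{BV}. Let $\Psi\ge0$ be a function with $\sum\varphi(m)h_\sigma(\Psi(m))=\infty$, where $\varphi$ is Euler's function and $h_\sigma(0)=0$. Then the set of $t\in[0,1]$ with $|t-a/m|<\Psi(m)$ for infinitely many reduced fractions $a/m$ has infinite $\calH_\sigma$-measure.

Take $\Psi(m)=e^{-4m}$ on $\mathcal N$ and $\Psi=0$ elsewhere. The series diverges for $\sigma<1+\tau$, because $\varphi(m)=m^{1+o(1)}$. If $a/m$ is reduced, one of $a$ and $a+m$ is odd. So for each irrational $t$ in the resulting set, $\pi t/2$ or $\pi(t+1)/2$ lies in $\calE$. Hence $\calH_\sigma(\calE)=\infty$.
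\end{proof}
\end{example}

\section{The central point}\label{centre}

In this section $q$ is odd.

\subsection{Varieties over finite fields}
For a family of smooth projective threefolds in which $b_3\to\infty$ and the other Betti numbers are bounded, the essential part of the zeta function in the sense of \cite{Zy} is its factor of weight $3$. The critical line is then $\mathrm{Re}\,s=3/2$.

\begin{theorem}\label{threefolds}
Let $\mathrm{Re}\,s_0=3/2$. There is an asymptotically bad family $\{Y_k\}$ of smooth projective geometrically irreducible threefolds over $\F_q$, with Betti numbers $1,0,3,d_k,3,0,1$, such that $\zeta_{Y_k}(s_0)\ne0$ and
$$\limsup_{k\to\infty}\frac{\log|\zeta_{Y_k}(s_0)|}{d_k}\le-\frac{\log q}{24p+12}<0=\log|\Llim(s_0)| .$$
\end{theorem}

The idea of using an eigenvalue exponentially close to the given point underlies the conditional examples of \cite{HP}. We realize such an eigenvalue in the discriminant of a conic bundle, a type of construction familiar from \cite{AM}.

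\begin{proof}
Write $s_0=s_x$. Let $m\ge2$ be even and $Q=q^m$. Choose an integer $a$ with
\begin{equation}\label{choicea}
p\nmid a,\qquad|a|<2\sqrt Q,\qquad0<|a-2\sqrt Q\cos mx|\le4 .
\end{equation}
This is possible: at least three consecutive integers satisfy the two upper bounds, and the other conditions exclude at most two of them.

By \cite[theorem 4.1]{Wa}, the first two conditions imply that there is an elliptic curve $E/\F_Q$ with $Q+1-a$ points. It has at least two rational points, so it has a model $y^2=z^4+\sum_{j=0}^3c_jz^j$ with separable right side. Let $\alpha$ generate $\F_Q$ over $\F_q$, and let $P(t)$ be its minimal polynomial. Since $\alpha^p$ is also a generator, there are $C_j\in\F_q[t]$ of degree less than $m$ with $C_0(\alpha^p)=c_0-\alpha$ and $C_j(\alpha^p)=c_j$ for $j=1,2,3$. Put
$$\Phi(t,z)=z^4+\sum_{j=0}^3C_j(t^p)z^j+P(t)^{4p}+t .$$
Then $y^2=\Phi(\alpha,z)$ is our model of $E$, and $\partial\Phi/\partial t=1$.

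Let $e=pm$. Let $\Sigma$ be the Hirzebruch surface glued from two copies of $\mathbb A^1\times\mathbb P^1$ by $t'=1/t$, $z'=z/t^e$. The equation $\Phi=0$ defines a curve $\Gamma\subset\Sigma$ which misses the section $z=\infty$ and meets the fibre $t'=0$ in $z'^4+1=0$. Hence $\Gamma$ is smooth. Each geometric component of $\Gamma$ misses $z=\infty$, so it is numerically a positive multiple of the section $z=0$, whose self-intersection is $e>0$. Two components would therefore meet, and so $\Gamma$ is geometrically irreducible. Adjunction gives $2g_\Gamma-2=12e-8$. The smooth divisor $\Delta=\{P=0\}$ meets $\Gamma$ transversally in $4m$ geometric points.

The class of $\Gamma$ is four times a section, and that of $\Delta$ is $m$ times a fibre. So $\Phi$ and $P$ may be viewed as sections of squares of line bundles, and the equation
$$w_0^2=\Phi\,w_1^2+P\,w_2^2$$
defines a conic bundle $Y$ in a $\mathbb P^2$-bundle over $\Sigma$. At a singular point we would have $w_0=\Phi w_1=Pw_2=0$ and $w_1^2\,d\Phi+w_2^2\,dP=0$. This is impossible, as $\Gamma$ and $\Delta$ are smooth and transversal. Thus $Y$ is smooth and projective. It is geometrically connected, hence geometrically irreducible.

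Let $\chi$ be the quadratic character of $\F_{q^f}$. The conic over a point of $\Sigma(\F_{q^f})$ has $q^f+1+\epsilon q^f$ points, where $\epsilon=\chi(\Phi)$ on $\Delta$, $\epsilon=\chi(P)$ on $\Gamma$, and $\epsilon=0$ elsewhere. The sum of $\epsilon$ over $\Delta$ is $m(|E(\F_{q^f})|-q^f-1)$ if $m\mid f$, and zero otherwise. The sum over $\Gamma$ is $|\tilde\Gamma(\F_{q^f})|-|\Gamma(\F_{q^f})|$, where $\tilde\Gamma\to\Gamma$ is the double covering given by $\sqrt P$. Therefore, with $u=q^{-s}$,
$$\zeta_Y(s)=\frac{\bigl(1-a(qu)^m+Q(qu)^{2m}\bigr)\,R(s-1)}{(1-u)(1-qu)^3(1-q^2u)^3(1-q^3u)},\qquad R=\zeta_{\tilde\Gamma}/\zeta_\Gamma .$$
Here $R$ is an $L$-function of weight $1$ and degree $2g_\Gamma-2+4m$. By the Weil conjectures the Betti numbers are as stated, with $b_3=(12p+6)m-8$.

Now let $m\to\infty$. The first factor of the numerator has $\Lambda_f=0$ for $f<m$, and $|\Lambda_f(R)|\le4(q^f+1)$. So both the threefolds $Y$ and the functions $R$ form asymptotically bad families. In particular $\log|R^*(s_0-1)|\le o(m)$ by lemma \ref{criterion}. At $s_0$ the first factor has absolute value $|2\cos mx-a/\sqrt Q|$, which lies in $(0,4q^{-m/2}]$ by (\ref{choicea}). The denominator is fixed and non-zero at $s_0$. Hence
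\begin{equation}\label{small}
\log|\zeta_Y^*(s_0)|\le-\tfrac m2\log q+o(m),
\end{equation}
which is the required bound for the leading coefficient.
\end{proof}

\noindent\emph{Convention for theorem \ref{threefolds}.} As in \cite[remark 5.29]{Zy}, the symbol $\zeta_{Y_k}(s_0)$ in the statement stands for the first non-zero Taylor coefficient $\zeta^*_{Y_k}(s_0)$, which is the quantity in (\ref{BS}) and (\ref{small}). We make no claim about the order of vanishing of the factor $R$.

\begin{remark}
Take one threefold for each even $m$ and each $a$ with $p\nmid a$ and $|a|<2\sqrt Q$, and order them by $m$. This is a single asymptotically bad family with $\calE=\T$. So for general varieties no bound on $\calE$ is possible without a growth condition on the degrees.
\end{remark}

\subsection{Elliptic curves over function fields}

\begin{theorem}\label{twist}
Let $\{E_k/K_k\}$ be an asymptotically exact family of non-isotrivial elliptic curves, with degrees $d_k$ and limit $L$-function $\Llim$. Let $A_k\to\infty$ be any sequence. There are integers $B_k\to\infty$ and quadratic twists $E_k'/K_k$ of $E_k$ such that
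$$\lim_{k\to\infty}\frac{\log|L^*_{E'_k}(1)|}{d_k}=\log\Llim(1),$$
and such that for all large $k$:
\begin{enumerate}
\item $E_k'\cong E_k$ over the completion of $K_k$ at every bad place of $E_k$ and at every place of degree at most $B_k$;
\item $L_{E_k'}$ has degree at most $A_kd_k$ and vanishes to order at most $1$ at $s=1$.
\end{enumerate}
\end{theorem}

The proof rests on a bound for low-lying zeroes in a family of twists. The method is Heath-Brown's \cite{HB}, and it was carried out over $\F_q(t)$ by Comeau-Lapointe \cite{CL}. Radziwi\l\l\ and Soundararajan \cite{RS} used estimates of this kind to bound central values from below. What we need in addition is uniformity in the base field, since the degree of the twist must stay comparable to the genus.

Let $E$ be a non-isotrivial elliptic curve over $K=\F_q(X)$. Let $S$ be a finite non-empty set of places containing the bad ones, and put
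$$\frm=\sum_{v\in S}v,\qquad H=g+n_E+\deg\frm .$$
Let $D$ be a divisor supported on $S$ with $n:=2\deg D\ge80H$, and let $G=2D-\frm$. Fix a uniformizer $t_v$ at every place, and elements $\epsilon_v\in\F_v^\times$ for $v\in S$. Put
$$\calF=\{\xi\in\calL(2D)\mid(t_v^{2\ord_vD}\xi)(v)=\epsilon_v\text{ for all }v\in S\}.$$
As $\deg G>2g-2$, this is a non-empty coset $\xi_0+\calL(G)$ of a Riemann--Roch space. We write $\Av$ for the average over $\calF$, $E^\xi$ for the twist of $E$ by $\xi$, and $\chi_v$ for the quadratic character of $\F_v$, with $\chi_v(0)=0$. At $v\in S$ the twist is unramified and multiplies $a_v$ by $\chi_v(\epsilon_v)$. It is trivial there if $\epsilon_v=1$.

Let $\calV$ be the rank $2$ sheaf of weight $1$ attached to $E$ on $X\setminus S$. Its geometric monodromy group is $\mathrm{SL}_2$ \cite[3.5.5]{De}. Its total Swan conductor is at most $n_E$, and that of $\Sym^2\calV$ is at most $3n_E$. We use Deligne's theorem \cite{De}, together with the Grothendieck--Ogg--Shafarevich formula, in the following form. Let $\mathcal W$ be a geometrically irreducible lisse sheaf of rank $\rho>1$ on an affine open $U\subset X$, pure of weight $w$, with total Swan conductor $\mathrm{Sw}$. Then
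\begin{equation}\label{deligne}
\Bigl|\sum_{z\in U(\F_{q^f})}\Tr(\mathrm{Fr}_z\mid\mathcal W)\Bigr|\le\bigl(\rho\,(2g-2+\deg(X\setminus U))+\mathrm{Sw}\bigr)\,q^{f(w+1)/2}.
\end{equation}

\begin{lemma}\label{poisson}
For $1\le f\le2n$ we have
$$\sum_{v\notin S,\ \deg v=f}f\,a_v\,q^{-f}\,\Av\chi_v(\xi(v))\ll n\,q^{f/2-n+4H}.$$
\end{lemma}

\begin{proof}
Let $\psi$ be a non-trivial additive character of $\F_q$, and let $\psi_v=\psi\circ\Tr_{\F_v/\F_q}$. For $c\in\F_v^\times$ the normalized Gauss sum $\gamma_v(c)=|v|^{-1/2}\sum_y\psi_v(cy^2)$ has absolute value $1$ and equals $\chi_v(c)\gamma_v(1)$. Fourier inversion gives
$$\chi_v(y)=|v|^{-1/2}\sum_{c\ne0}\gamma_v(c)\psi_v(-cy).$$
The average of $\psi_v(-c\xi(v))$ is zero unless the form $\xi\mapsto\Tr(c\xi(v))$ vanishes on $\calL(G)$. By Serre duality it vanishes exactly when $c=\res_v\omega$ for a differential $\omega$ with $\dv\omega\ge G-v$. This $\omega$ is unique, because $\deg G>2g-2$. So the sum in the lemma equals
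\begin{equation}\label{dual}
q^{-f/2}\sum_{(v,\omega)}f\,a_v\,q^{-f}\,e(v,\omega),\qquad e(v,\omega)=\gamma_v(\res_v\omega)\,\psi_v(-\res_v\xi_0\omega).
\end{equation}
Here $v\notin S$ has degree $f$, and $\dv\omega=G-v+R$ with $R$ effective, prime to $v$, and of degree $r=f+2g-2-\deg G$. We may assume $r\ge0$, since otherwise the sum is empty.

For a place $u$, let $c_u(\omega)\in\F_u^\times$ be the leading coefficient of $\omega/dt_u$. Call $(R,(c_u(\omega))_{u\in S})$ the \emph{type} of $(v,\omega)$. The class number of $X$ is at most $(1+\sqrt q)^{2g}\le q^{2g}$, and a class of degree $r$ contains fewer than $q^{r+1}$ effective divisors. So the number of types is at most
$$q^{2g+r+1+\deg\frm}\le q^{f-n+4H}.$$
It remains to show that each type contributes $O(n)$ to the sum over $(v,\omega)$ in (\ref{dual}).

The differential $\xi_0\omega$ has at most simple poles, all in $S\cup\{v\}$, and its residues on $S$ are determined by the type. By the residue theorem, so is $\psi_v(-\res_v\xi_0\omega)$. Next, Weil's product formula \cite[proposition 5]{We}, applied to the form $y^2$ and the adelic character defined by $\omega$, says that
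$$\prod_{\ord_u\omega\ \mathrm{odd}}\gamma_u(c_u(\omega))=1 .$$
Let $R'$ be the sum of the places outside $S$ which have odd multiplicity in $R$. We conclude that, within a type, $e(v,\omega)$ is a constant of absolute value $1$ times $\prod_{u\mid R'}\chi_u(c_u(\omega))$.

Fix a pair $(v_0,\omega_0)$ of the given type. The pairs of this type are then exactly the pairs $(v,\omega_0/y)$, where $v\notin S\cup\supp R$ has degree $f$, $\dv y=v-v_0$, and $y\equiv1\pmod\frm$. For a given $v$ such a function $y$ is unique. It exists if and only if the class of $v-v_0$ lies in the kernel of the map $\Cl^0_{\frm+R'}\to\Cl^0_\frm$ between ray class groups of degree zero. This kernel is identified with $\prod_{u\mid R'}\F_u^\times$ by $\dv y\mapsto(y(u))_u$.

Consider the function on $\Cl^0_{\frm+R'}$ which equals $\prod_u\chi_u$ on the kernel and zero elsewhere. It is the average of the characters of $\Cl^0_{\frm+R'}$ extending $\prod_u\chi_u$. Each of these extends to a character $\kappa$ of finite order of $\Cl_{\frm+R'}$. So the contribution of the type is bounded by
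$$\max_\kappa\Bigl|\sum_{v\notin S\cup\supp R,\ \deg v=f}f\,a_v\,q^{-f}\kappa(v)\Bigr| .$$

The character $\kappa$ is tame, since $\frm+R'$ is reduced. We apply (\ref{deligne}) to $\calV\otimes\kappa$ on the complement of $S\cup\supp R$. After division by $q^f$, the complete sum is $O(H+r)=O(n)$. The points of degree less than $f$ contribute at most $2q^{-f/2}\sum_{l\le f/2}N_l\ll1+g$. This proves the lemma.
\end{proof}

Let $d_\xi$ be the degree of $L_{E^\xi}$ and let $\theta_j(\xi)$ be its angles. Put $\delta(\xi)=\sum\ord_v\xi\cdot\deg v$, the sum being over $v\notin S$ with $\ord_v\xi\ge2$. The divisor $\dv\xi+2D$ is effective, prime to $S$, and of degree $n$. Outside $S$ the twist has conductor exponent $2$ where $\ord_v\xi$ is odd, and good reduction elsewhere. Hence
\begin{equation}\label{degree}
2n-2\delta(\xi)-4\le d_\xi\le2n+4H .
\end{equation}

\begin{lemma}\label{density}
We have $\Av\,\delta(\xi)\ll H$. For every even $b$ with $2\le b\le9n/5$,
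$$\Av\sum_jF_b(\theta_j(\xi))\le2n+\frac b2+O(H).$$
\end{lemma}

\begin{proof}
Let $v\notin S$ and $l\ge1$. The set of $\xi\in\calF$ with $\ord_v\xi\ge l$ is empty if $l\deg v>n$. Otherwise it is empty or a coset of $\calL(G-lv)$, and by Riemann--Roch its density is at most $\max(|v|^{-l},q^{2g-1-\deg G})$. As $\deg G+1-2g\ge0.9n$, the density is at most $|v|^{-0.9l}$ in all cases. The Weil bound gives
\begin{equation}\label{conv}
\sum_v|v|^{-3/2}\deg v\le\sum_fN_fq^{-3f/2}\ll H .
\end{equation}
It follows that $\Av\,\delta(\xi)\ll\sum_v|v|^{-1.8}\deg v\ll H$.

Now write $\sum_jF_b(\theta_j)=d_\xi+2\sum_{0<f<b}(1-f/b)T_f$ and expand $T_f$ by (\ref{coef}). If $v\notin S$ and $\ord_v\xi\le1$, the local roots of $E^\xi$ are those of $E$ multiplied by $\chi_v(\xi(v))$. Each other place contributes $O(\deg v)$ in total. So the average in the lemma is at most
$$2n+O(H)-2\sum_{v\notin S}\ \sum_{0<m\deg v<b}\Bigl(1-\frac{m\deg v}b\Bigr)\frac{(\alpha_v^m+\alpha_v'^{\,m})\deg v}{|v|^m}\,\Av\bigl(\chi_v(\xi(v))^m\bigr).$$

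By lemma \ref{poisson}, the terms with $m=1$ contribute $O(nq^{-n/10+4H})=O(1)$. By (\ref{conv}), the terms with odd $m\ge3$ contribute $O(H)$. For even $m$ the average of $\chi_v(\xi(v))^m$ is $1+O(|v|^{-0.9})$, and replacing it by $1$ again costs $O(H)$.

After this replacement, the terms with $m$ even and $m\deg v=2l$ give, apart from the factor $-2(1-2l/b)$,
$$q^{-2l}\sum_{z\in(X\setminus S)(\F_{q^l})}\bigl(\Tr(\mathrm{Fr}_z\mid\Sym^2\calV)-q^l\bigr)=-1+O(Hq^{-l/2}),$$
by (\ref{deligne}) and the Weil bound. Finally, $2\sum_{0<l<b/2}(1-2l/b)=b/2-1$.
\end{proof}

\begin{proposition}\label{regular}
There is a constant $C=C(q)\ge80$ with the following property. If $n\ge CH$, then for at least one sixth of the $\xi\in\calF$
\begin{equation}\label{reg}
n\le d_\xi\le3n,\qquad\ord_{s=1}L_{E^\xi}(s)\le1,\qquad\sum_{\theta_j(\xi)\ne0}\|\theta_j(\xi)\|^{-1/2}\le Cn .
\end{equation}
Every asymptotically exact family of twists satisfying (\ref{reg}), in which $K$, $E$, $S$, $D$ and the $\epsilon_v$ may all vary, satisfies (\ref{BS}) at $s=1$.
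\end{proposition}

\begin{proof}
Let $b$ be the largest even integer not exceeding $9n/5$. Since $10/9+1/2<1.62$, lemma \ref{density} gives $\Av\sum_jF_b(\theta_j)\le1.62\,b$ when $C$ is large. So the proportion of $\xi$ with at least two angles in $B(0,1/(10b))$ is at most $1.62/1.998<0.82$. For any other $\xi$ this arc contains at most one angle, and by symmetry that angle can only be $0$. The order of vanishing is then at most $1$, and all non-zero angles satisfy $\|\theta_j\|\ge1/(18n)$.

Applied with $b=2^l\le n$, the same lemma shows that $B(0,2^{-l})$ contains $O(2^{-l}n)$ angles on average. Summing over $l$, we get
$$\Av\sum_j\max(\|\theta_j\|,1/n)^{-1/2}\ll n .$$
By Markov's inequality this sum is $O(n)$ outside a proportion $0.005$ of $\calF$. Likewise $\delta(\xi)\le n/4$ outside a proportion $0.005$ when $C$ is large, and then (\ref{degree}) gives the bounds on $d_\xi$. We have discarded a proportion at most $0.83<5/6$, which proves the first statement.

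Since $\log y\le2\sqrt y$, condition (\ref{reg}) implies $J_k(0,\eta)\le2C\sqrt\eta$. The second statement now follows from corollary \ref{veryexact} and lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of theorem \ref{twist}]
First fix $B\ge1$. Let $S_k$ consist of the bad places of $E_k$, the places of degree at most $B$, and one place of degree at most $g_k+1$ (which exists by Riemann--Roch). By the Weil bound, $d_k/4\le H_k\ll_Bd_k$. Take all $\epsilon_v=1$, and let $D_k$ be a multiple of a place of $S_k$ with $CH_k\le n_k\le(C+2)H_k$. Choose a twist $E_{k,B}$ satisfying (\ref{reg}). Its degree satisfies $d_k\le d_{k,B}\le C_Bd_k$ for a constant $C_B$. We claim that
\begin{equation}\label{approx}
\limsup_{k\to\infty}\Bigl|\frac{\log|L^*_{E_{k,B}}(1)|}{d_k}-\log\Llim(1)\Bigr|\le\frac1B .
\end{equation}

It is enough to prove this along subsequences on which $d_{k,B}/d_k$ converges and all the limits
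$$\lambda'_f=\lim_k\frac{\Lambda_f(E_{k,B})}{d_k},\qquad\beta_f=\lim_k\frac{N_f(X_k)}{d_k}$$
exist, where $K_k=\F_q(X_k)$. On such a subsequence the twists form an asymptotically exact family. By proposition \ref{regular}, the quotient in (\ref{approx}) tends to $\sum_f\lambda_f'q^{-f}/f$. We have $\lambda'_f=\lambda_f$ for $f\le B$, and $|\lambda'_f-\lambda_f|\le4\beta_fq^{f/2}$ for all $f$. By (\ref{DVeq}),
$$\sum_f\beta_fq^{-f/2}\le\limsup_k g_k/d_k\le1/4 .$$
This proves (\ref{approx}).

Now let $B_k\to\infty$ so slowly that, for large $k$, we have $C_{B_k}\le A_k$ and the difference in (\ref{approx}) for $B=B_k$ is at most $2/B_k$. Then $E'_k=E_{k,B_k}$ has all the required properties.
\end{proof}

\begin{remark}
Suppose that $E_k$ is the base change of a non-isotrivial $E/K_0$ along a Galois tower. Suppose also that $E$ has good reduction at every place $v$ for which one of the invariants $\phi_{v,f}$ of \cite[lemma 3.16]{Zy} is non-zero. Then the formula of theorem \ref{twist} becomes
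$$\lim_{k\to\infty}\frac{\log|L^*_{E'_k}(1)|}{g_k}=-\sum_{v,f}\phi_{v,f}\log\frac{|E_v(\F_{|v|^f})|}{|v|^f}.$$
This is the Kunyavskii--Tsfasman conjecture in the form \cite[conjecture 5.26]{Zy}, with $E_k'$ in place of $E_k$.
\end{remark}

\begin{corollary}\label{good}
For every odd $q$ there is an asymptotically good, very exact family of non-isotrivial elliptic curves which satisfies (\ref{BS}) at $s=1$, with $\log\Llim(1)<0$.
\end{corollary}

\begin{proof}
By a theorem of Serre \cite{Se}, there are curves $X_k/\F_q$ with $g_k\to\infty$ and $N_1(X_k)/g_k\to\beta>0$. Using weak approximation, fix an elliptic curve over $\F_q(t)$ with good reduction at all places of degree $1$ and multiplicative reduction at some other place. Pull it back by non-constant maps $X_k\to\mathbb P^1$ of degree at most $g_k+1$. The resulting curves $E_k$ are non-isotrivial and have good reduction at all places of degree $1$. Their conductors have degree $O(g_k)$, as they are bounded by the discriminants.

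Fix $B>2/(\beta\log(1+1/q))$. Construct twists $E_{k,B}$ as in the previous proof, but choose the $\epsilon_v$ so that the twist has $a_v\le0$ at every place of degree at most $B$. Pass to a subsequence on which the twists are asymptotically exact and $d_{k,B}/g_k$ tends to a limit $c$, which is positive and finite. By proposition \ref{regular}, formula (\ref{BS}) holds at $s=1$ for this family.

At $s=1$ the Euler factors at the places of degree at most $B$ are at most $1$, and those at the places of degree $1$ are at most $(1+1/q)^{-1}$. The other places affect only the $\Lambda_f$ with $f>B$, and by at most $2q^{f/2}N_f$. Using (\ref{DVeq}) once more, we get
$$c\log\Llim(1)\le-\beta\log(1+1/q)+2/B<0 .\qedhere$$
\end{proof}

\section{Open questions}\label{questions}

\begin{question}
Can the central point belong to $\calE$ for a family of curves or of elliptic surfaces?
\end{question}

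For elliptic surfaces a negative answer is Zykin's conjecture. The proof of theorem \ref{threefolds} uses a discriminant with $m$ conjugate components, and we know no substitute for it in dimensions $1$ and $2$. The proof of theorem \ref{twist} needs a family of twists of size exponential in $d_k$, and says nothing about a prescribed member of that family.

\begin{question}
Does $\calE$ have measure zero for every family of curves with strictly increasing genera? Is there a tower with $\dim_{\log}\calE=2$?
\end{question}

\begin{question}
Does theorem \ref{twist} hold in characteristic $2$, and for isotrivial curves?
\end{question}

\end{document}
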